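\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\CI}{\mathbf{C}}
\newcommand{\RI}{\mathbf{R}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title{A short proof of property RD for triangle polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Barr\'e and Pichot that a group acting with uniformly finite stabilizers on a CAT(0) complex of equilateral triangles has property RD. The complex need not be locally finite, and the action need not be cocompact.

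All the geometry is deduced from three local rules for the distance to a vertex. No convex hulls, filling disks or flat triangles have to be constructed.
\end{abstract}

\maketitle

The argument has four ingredients.
\begin{itemize}
\item[A)] Retraction and duality for partial convolutions;
\item[B)] Three local rules for the distance to a vertex;
\item[C)] Intervals and metric triangles;
\item[D)] Tripods, from the absence of 3-cycles in spheres.
\end{itemize}

\section{Introduction and statement of the result}

\subsection{Property RD}
Consider a countable group $\G$ with a length $\ell$, and write $B_r$ for the set of elements of length at most $r$. \emph{Property RD} with respect to $\ell$ asks for a polynomial $P$ such that
\[
\|f*g\|_2\leq P(r)\|f\|_2\|g\|_2
\]
whenever $f,g\in \CI\G$ and $\supp(f)\subset B_r$. The inequality goes back to Haagerup \cite{Haa}, who proved it for free groups, and the general notion to Jolissaint \cite{Jol}. Ramagge, Robertson and Steger \cite{RRS} established it for groups acting freely on $\tilde A_2$ buildings. Lafforgue \cite{Laf-rd} axiomatized their method and applied it to cocompact lattices in $\SL_3(\RI)$ and $\SL_3(\CI)$.

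\subsection{Triangle polyhedra}
Barr\'e and Pichot \cite{BP} showed that buildings can be replaced by the following much larger class of spaces.

\begin{definition}
A \emph{triangle polyhedron} is a 2-dimensional simplicial complex which is CAT(0) when its edges have length 1 and its faces are Euclidean equilateral triangles.
\end{definition}

The definition in \cite{BP} also requires the complex to have no boundary, a condition we shall not need. As in that paper, isometries are simplicial, and an action is \emph{proper} if the orders of the vertex stabilizers are bounded. We write $d$ for the distance in the 1-skeleton. Our purpose is to prove the following statement, which is \cite[Theorem 5]{BP} with an explicit polynomial.

\begin{theorem}\label{main}
Let $\G$ be a countable group acting isometrically on a triangle polyhedron $X$, with vertex stabilizers of order at most $N$. Let $o$ be a vertex and put $\ell(\gamma)=d(o,\gamma o)$. Then $\G$ has property RD with respect to $\ell$, and one can take
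\[
P(r)=N^{7/2}(r+1)^{12}.
\]
\end{theorem}

From this theorem and Lafforgue's work \cite{Laf-bc}, Barr\'e and Pichot deduce the Baum-Connes conjecture for $\G$ when the action is cocompact. The theorem also enters their computation of the stable rank for groups of rank $\frac74$. We make no attempt to optimize $P$. Better polynomials are known for buildings, from \cite{RRS} and from the recent approach of Boyer and Nguyen \cite{BN} through boundary representations.

\subsection{The proof, and earlier work}
The analytic scheme is that of \cite{RRS,Laf-rd}, which is also followed in \cite{BP}. Arbitrary triangles are retracted to equilateral ones, and the Cauchy-Schwarz inequality trades pairs of equilateral triangles for tripods. Section~\ref{analysis} proves these two reductions. By weighting orbits as in the mass transport principle \cite{BLPS}, it treats all proper actions at once, without passing through groupoids or an auxiliary free action.

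The main simplification is in the geometry. In \cite[Section 3]{BP}, the simplicial convex hull of a segment is decomposed into flat disks and singular segments by a minimal filling argument. The disk bounded by a geodesic triangle is then trimmed by an induction with several cases, and the Gauss-Bonnet formula shows that what remains is flat and equilateral. We use none of this. Fix a vertex, and call \emph{parents} of a vertex $v$ those of its neighbours which are closer than $v$ to the fixed one. Sums of angles give three rules (Lemma~\ref{rules}):
\begin{itemize}
\item a vertex has at most two parents, and two distinct parents are adjacent;
\item adjacent vertices of a sphere have a common parent;
\item a sphere contains no 3-cycle.
\end{itemize}
Each fact needed by the analysis follows from these rules in a paragraph. In particular, the tripods appear for a simple reason. If two of the triangles left by the retraction have a common base $xz$, their other sides at $x$ lie in one sphere centred at $z$. Unless these sides are part of a tripod, that sphere contains a 3-cycle (Lemma~\ref{tripod}).

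Several ingredients are known in metric graph theory, where the 1-skeleton of $X$ is called a $K_4$-free bridged graph. The first two rules belong to the theory of bridged graphs and systolic complexes \cite{Ch00,JS}, as does the use of convex balls to obtain them. The third is Lemma~1 of Chepoi, Labourel and Ratel \cite{CLR}. Our count of vertices in an interval (Lemma~\ref{interval}) is a weak form of the description of intervals in \cite{CLR}, see also \cite{GS,LM}. Lemma~\ref{equilateral} on metric triangles is due to Chepoi \cite{Ch89}. We prove all of these. What we have not found elsewhere is their use for property RD, and the proof of Lemma~\ref{tripod}. For buildings, that lemma corresponds to the analysis of diamonds in \cite[Lemma 3.2]{RRS}. For triangle polyhedra, its counterpart is asserted without details in the proof of \cite[Theorem 5]{BP}.

The only results used without proof are three textbook facts about CAT(0) spaces, stated at the beginning of Section~\ref{geometry}.

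\setcounter{tocdepth}{1}
\tableofcontents

\section{Property RD and partial convolutions}\label{analysis}

In this section $\G$ acts on an arbitrary connected graph, with vertex set $V$, distance $d$, and vertex stabilizers of order at most $N$. We fix an integer $r\geq 0$ and set
\[
I(x,y)=\{v\in V:\ d(x,v)+d(v,y)=d(x,y)\},\qquad
I_r(x,y)=\{v\in I(x,y):\ d(x,v)\leq r\}.
\]
A triple $(x,y,z)\in V^3$ is a \emph{tripod} if the intervals $I(x,y)$, $I(y,z)$ and $I(x,z)$ have a common vertex.

\subsection{Invariant kernels}
For a $\G$-invariant function $F:V^n\to[0,\infty]$ put
\[
\int_{x_1,\ldots,x_n}F(x_1,\ldots,x_n)=\sum_{t\in \G\backslash V^n}\frac{F(t)}{|\G_t|},
\]
where $\G_t$ is the stabilizer of the tuple $t$. The order of the variables plays no role. If $s$ and $t$ are tuples, the $\G_s$-orbit of $t$ has $|\G_s|/|\G_{(s,t)}|$ elements. This gives the mass transport identity
\begin{equation}\label{transport}
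\int_{s}\sum_t F(s,t)=\int_{s,t}F(s,t)=\int_t\sum_s F(s,t).
\end{equation}

A \emph{kernel} is an invariant function $f:V^2\to[0,\infty]$. Its norm is given by $\|f\|^2=\int_{x,y}f(x,y)^2$, and the kernel $\check f(x,y)=f(y,x)$ has the same norm. A \emph{family} is an invariant subset $\fs$ of $V^3$. It defines a partial convolution
\[
f*_\fs g\,(x,z)=\sum_{y:\ (x,y,z)\in\fs}f(x,y)g(y,z)
\]
and a constant
\[
c(\fs)=\sup\|f*_\fs g\|=\sup\int_{x,y,z}\one_\fs(x,y,z)f(x,y)g(y,z)h(x,z).
\]
Both suprema are over kernels of norm at most 1. They agree by \eqref{transport} and $\ell^2$ duality.

Let $\fa$ be the family of all triples $(x,y,z)$ with $d(x,y)\leq r$, and let $\ft$ be the family of tripods in $\fa$.

\begin{lemma}\label{group}
Let $o\in V$ and $\ell(\gamma)=d(o,\gamma o)$. If $f,g\in\CI\G$ and $\supp(f)\subset B_r$, then
\[
\|f*g\|_2\leq N^3c(\fa)\|f\|_2\|g\|_2.
\]
\end{lemma}

\begin{proof}
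We may assume that $f,g\geq0$. Put $h=f*g$. Let $\tilde f(\alpha o,\beta o)$ be the maximum of $f$ on the double coset $\G_o\alpha^{-1}\beta\G_o$, and let $\tilde f$ vanish outside $\G o\times \G o$. Different orbits of pairs give disjoint double cosets, so $\|\tilde f\|\leq\|f\|_2$. Moreover $\tilde f(x,y)=0$ when $d(x,y)>r$. Defining $\tilde g$ and $\tilde h$ in the same way, we get
\begin{align*}
\|h\|_2^2=\sum_{\beta,\gamma\in\G}f(\beta)g(\beta^{-1}\gamma)h(\gamma)
&\leq|\G_o|^2\sum_{y,z}\tilde f(o,y)\tilde g(y,z)\tilde h(o,z)\\
&=|\G_o|^3\int_{x,y,z}\tilde f(x,y)\tilde g(y,z)\tilde h(x,z)
\leq N^3c(\fa)\|f\|_2\|g\|_2\|h\|_2.\qedhere
\end{align*}
\end{proof}

\subsection{Statement and proof of the retraction lemma}
A family $\fs^-$ is a \emph{retract} of a family $\fs$ if, for each $(x,y,z)\in\fs$, some $(u,v,w)\in\fs^-$ satisfies
\[
u,v\in I_r(x,y),\qquad v,w\in I_r(y,z),\qquad u,w\in I_r(x,z).
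\]
The next argument is Lafforgue's \cite{Laf-rd}. Variants can be found in \cite{CR,BP,Sapir}.

\begin{lemma}\label{retract}
Assume that $|I_r(x,y)|\leq M$ for all $x,y\in V$. If $\fs^-$ is a retract of $\fs$, then $c(\fs)\leq M^3c(\fs^-)$.
\end{lemma}

\begin{proof}
Let $f,g,h$ be kernels of norm at most 1. Put $f_{uv}(x,y)=f(x,y)$ if $u,v\in I_r(x,y)$, and $f_{uv}(x,y)=0$ otherwise. Define a kernel $F$ by $F(u,v)^2=\sum_{x,y}f_{uv}(x,y)^2$. By \eqref{transport},
\[
\|F\|^2=\int_{x,y}|I_r(x,y)|^2f(x,y)^2\leq M^2.
\]
Define $G$ and $H$ from $g$ and $h$ in the same way. The definition of a retract, then \eqref{transport}, then the Cauchy-Schwarz inequality (first in $y$, next in $(x,z)$) give
\begin{align*}
\int_{x,y,z}\one_\fs(x,y,z) f(x,y)g(y,z)h(x,z)
&\leq\int_{x,y,z}\ \sum_{(u,v,w)\in\fs^-}f_{uv}(x,y)g_{vw}(y,z)h_{uw}(x,z)\\
&=\int_{u,v,w}\one_{\fs^-}(u,v,w)\sum_{x,y,z}f_{uv}(x,y)g_{vw}(y,z)h_{uw}(x,z)\\
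&\leq\int_{u,v,w}\one_{\fs^-}(u,v,w)F(u,v)G(v,w)H(u,w).
\end{align*}
The last integral is at most $M^3c(\fs^-)$.
\end{proof}

\begin{corollary}\label{tripods-rd}
If $|I_r(x,y)|\leq M$ for all $x,y\in V$, then $c(\ft)\leq \sqrt N M^3$.
\end{corollary}

\begin{proof}
Let $\fp$ be the family of triples $(m,m,m)$. If $(x,y,z)\in\ft$, a common vertex of the three intervals is within distance $r$ of both $x$ and $y$. So $\fp$ is a retract of $\ft$. The kernel $f*_\fp g$ vanishes off the diagonal and equals $f(x,x)g(x,x)$ on it. Since $f(x,x)^2\leq N\|f\|^2$, we have $c(\fp)\leq\sqrt N$.
\end{proof}

\subsection{Statement and proof of the duality lemma}
The second reduction is the idea of Ramagge, Robertson and Steger \cite[Lemma 3.2]{RRS}.

\begin{lemma}\label{dual}
Let $\fs$ be a family. Assume that $(y,x,y')$ and $(y,z,y')$ belong to $\ft$ whenever $(x,y,z)$ and $(x,y',z)$ belong to $\fs$. Then $c(\fs)\leq c(\ft)$.
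\end{lemma}

\begin{proof}
Let $f,g$ be kernels of norm at most 1. Expand the square, and use \eqref{transport} to exchange the roles of $(x,z)$ and $(y,y')$:
\begin{align*}
\|f*_\fs g\|^2&=\int_{x,z}\sum_{y,y'}\one_\fs(x,y,z)\one_\fs(x,y',z)\,f(x,y)f(x,y')\,g(y,z)g(y',z)\\
&\leq\int_{y,y'}(\check f*_\ft f)(y,y')\,(g*_\ft\check g)(y,y')
\leq\|\check f*_\ft f\|\,\|g*_\ft\check g\|\leq c(\ft)^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{geometry}

From now on the graph is the 1-skeleton of a triangle polyhedron $X$. A \emph{geodesic} is a shortest edge path, while $[p,q]$ denotes the CAT(0) segment from $p$ to $q$. Angles and convexity refer to the CAT(0) metric. The link $L_v$ of a vertex $v$ is a graph on the neighbours of $v$, with one edge of length $\pi/3$ for each face at $v$. We use the following standard facts, which do not require local finiteness.

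\begin{itemize}
\item[(F1)] Near $v$ the space $X$ is the Euclidean cone over $L_v$. The angle between two segments issuing from $v$ is the smaller of $\pi$ and the distance between their directions in $L_v$. Every cycle of $L_v$ has length at least $2\pi$ \cite[Chapters I.7 and II.5]{BH}.
\item[(F2)] The angles of a triangle are at most those of its Euclidean comparison triangle \cite[II.1.7]{BH}. So their sum is at most $\pi$ and, cutting along a diagonal, the sum of the angles of a quadrilateral is at most $2\pi$.
\item[(F3)] A connected, locally convex subcomplex $C$ is convex \cite[II.4.14]{BH}. Local convexity is automatic away from the vertices. It holds at a vertex $v$ if the link of $v$ in $C$ contains every arc of $L_v$ of length less than $\pi$ joining two of its points.
\end{itemize}

Edges are convex by (F3). So three pairwise adjacent vertices form a triangle with unit sides, whose angles are at most $\pi/3$ by (F2), and they span a face by (F1). Thus two neighbours $p\neq q$ of $v$ are adjacent in $X$ exactly when they are adjacent in $L_v$. If they are not adjacent, then $\angle_v(p,q)\geq2\pi/3$.

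\begin{definition}
Given a base vertex, the \emph{height} of a vertex is its $d$-distance to the base vertex. A \emph{parent} of $v$ is a neighbour of $v$ of smaller height.
\end{definition}

\begin{lemma}\label{rules}
The following rules hold for every base vertex.
\begin{enumerate}
\item[(a)] A vertex has at most two parents, and two distinct parents are adjacent.
\item[(b)] Two adjacent vertices of the same height have a common parent.
\item[(c)] Three pairwise adjacent vertices cannot all have the same height.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_n$ be the full subcomplex on the vertices of height at most $n$. The point $X_0$ is convex. Assuming that $X_n$ is convex, we prove the three rules at height $n+1$, and then that $X_{n+1}$ is convex.

Let $u$ have height $n+1$, let $p$ be a parent of $u$, and let $q\neq p$ be a vertex of $X_n$. By convexity the direction of $[p,q]$ lies in the link of $p$ in $X_n$, which is a subgraph of $L_p$ missing the vertex $u$. Therefore
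\begin{itemize}
\item[($*$)] $\angle_p(u,q)\geq\pi/3$, and in case of equality $[p,q]$ begins with an edge $[p,p']$, where $p'$ is another parent of $u$.
\end{itemize}

(a) Let $p\neq q$ be parents of $u$. By ($*$) the triangle $upq$ has angles at least $\pi/3$ at $p$ and $q$. Its angle at $u$ is then at most $\pi/3$, so $p$ and $q$ are adjacent. Three parents would form a 3-cycle in $L_u$.

(b) Suppose that $u$ and $v$ are adjacent, have height $n+1$, and have no common parent. Choose parents $p$ of $u$ and $q$ of $v$ with $[p,q]$ as short as possible. Since $p$ is not adjacent to $v$, nor $q$ to $u$, the quadrilateral $puvq$ has angles at least $2\pi/3$ at $u$ and $v$. By ($*$) and minimality, its angles at $p$ and $q$ exceed $\pi/3$. The sum exceeds $2\pi$, contrary to (F2).

(c) Let $v$ have height $n+1$ and let $K$ be its link in $X_{n+1}$. Take the parent of $v$, or the edge joining its two parents. By (b) we can attach each remaining vertex of $K$ to a parent of $v$ by an edge. This gives a spanning tree of $K$ of diameter at most $\pi$. Any further edge would close a cycle of length at most $4\pi/3$, so $K$ equals this tree. In particular no two neighbours of $v$ of height $n+1$ are adjacent.

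Finally, two points of $K$ are joined in $K$ by an arc of length at most $\pi$. A different arc of length less than $\pi$ between them would create a cycle of length less than $2\pi$ in $L_v$. So $X_{n+1}$ is locally convex at $v$. At a vertex of height at most $n$, the links in $X_{n+1}$ and in $X$ coincide. As $X_{n+1}$ is connected, it is convex by (F3).
\end{proof}

The CAT(0) metric will not be used again. Below, (a), (b) and (c) refer to Lemma~\ref{rules}.

\begin{lemma}\label{interval}
For all vertices $x,y$ and all integers $r\geq 0$, we have $|I_r(x,y)|\leq(r+1)^2$.
\end{lemma}

\begin{proof}
Take $y$ as base vertex, and let $A_k$ be the set of vertices of $I(x,y)$ at distance $k$ from $x$. Then $A_0=\{x\}$, and $A_{k+1}$ is the set of parents of elements of $A_k$. We show by induction on $k\leq d(x,y)$ that $A_k$ can be listed as $v_1,\ldots,v_m$, where $m\leq k+1$ and each $v_i$ with $i>1$ is adjacent to an earlier term.

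Given such a list, write down the parents of $v_1$, then the new parents of $v_2$, and so on. By (a), $v_1$ contributes one vertex or two adjacent ones. By (b), each later $v_i$ has a parent which is already listed. By (a), it then contributes at most one new vertex, adjacent to that parent. This completes the induction, and $\sum_{k=0}^r(k+1)\leq(r+1)^2$.
\end{proof}

\begin{definition}[see \cite{Ch89,CLR}]
A triple $(u,v,w)$ of vertices is a \emph{metric triangle} if
\[
I(u,v)\cap I(u,w)=\{u\},\qquad I(v,u)\cap I(v,w)=\{v\},\qquad I(w,u)\cap I(w,v)=\{w\}.
\]
A triple $(u,v,w)$ is \emph{inscribed} in $(x,y,z)$ if each of the sequences $(x,u,v,y)$, $(y,v,w,z)$ and $(x,u,w,z)$ lies in this order on a geodesic, repetitions being allowed.
\end{definition}

Every triple has an inscribed metric triangle, usually called a \emph{quasi-median}. Indeed a triple is inscribed in itself, so we can choose an inscribed triple $(u,v,w)$ of least perimeter. If, say, $I(u,v)\cap I(u,w)$ contained some $u'\neq u$, then $(u',v,w)$ would be inscribed and of smaller perimeter.

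\begin{lemma}\label{equilateral}
If $(x,y,z)$ is a metric triangle, all vertices of $I(x,y)$ are at the same distance from $z$. In particular, metric triangles are equilateral.
\end{lemma}

\begin{proof}
Take $z$ as base vertex. Suppose that the height decreases at some step $v_iv_{i+1}$ of some geodesic $x=v_0,\ldots,v_k=y$, and choose the geodesic and the step with $i$ as small as possible. Then $i\geq1$, because $I(x,y)\cap I(x,z)=\{x\}$. The vertex $v_{i-1}$ is not higher than $v_i$, by minimality. It is not lower, by (a), since it is at distance 2 from the parent $v_{i+1}$ of $v_i$. So (b) provides a common parent $w$ of $v_{i-1}$ and $v_i$. Being adjacent to $v_{i-1}$, it differs from $v_{i+1}$, and so it is adjacent to $v_{i+1}$ by (a). Replacing $v_i$ by $w$ gives a geodesic which descends one step earlier, a contradiction.

Thus the height never decreases along a geodesic from $x$ to $y$. Exchanging $x$ and $y$ shows that it is constant. Hence $d(z,x)=d(z,y)$, and the last assertion follows by symmetry.
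\end{proof}

\begin{lemma}\label{tripod}
If $(x,y,z)$ and $(x,y',z)$ are metric triangles, then $(y,x,y')$ and $(y,z,y')$ are tripods.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first triple. By Lemma~\ref{equilateral}, both $I(x,y)$ and $I(x,y')$ lie in the sphere $S$ of centre $z$ and radius $d(z,x)$.

Let $(u,v,w)$ be a metric triangle inscribed in $(x,y,y')$. Suppose that $u\neq v$, and let $p$ be a neighbour of $u$ in $I(u,v)$. Lemma~\ref{equilateral} gives $d(w,u)=d(w,p)$. By (b) with base vertex $w$, the vertices $u$ and $p$ have a common neighbour $q\in I(u,w)$. Now $u,p\in I(x,y)$ and $q\in I(x,y')$, so $u,p,q$ are pairwise adjacent vertices of $S$. This contradicts (c) with base vertex $z$.

Hence $u=v$, and then $u=v=w$ because the triangle is equilateral. This vertex belongs to $I(x,y)$, $I(y,y')$ and $I(x,y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
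Since $\ell$ takes integer values, we may assume that $r$ is an integer. By Lemma~\ref{interval}, the results of Section~\ref{analysis} apply with $M=(r+1)^2$. Let $\fm$ be the family of metric triangles with sides of length at most $r$.

The family $\fm$ is a retract of $\fa$. Indeed, let $(x,y,z)\in\fa$ and let $(u,v,w)$ be an inscribed metric triangle. By Lemma~\ref{equilateral} its sides have a common length $k\leq d(x,y)\leq r$, and
\[
d(x,w)=d(x,u)+k=d(x,v)\leq r,\qquad d(y,w)=d(y,v)+k=d(y,u)\leq r.
\]
So $u,v\in I_r(x,y)$, $v,w\in I_r(y,z)$ and $u,w\in I_r(x,z)$.

By Lemma~\ref{tripod} and the bound on the sides, $\fm$ satisfies the hypothesis of Lemma~\ref{dual}. Lemma~\ref{retract}, Lemma~\ref{dual} and Corollary~\ref{tripods-rd} now give in turn
\[
c(\fa)\leq M^3c(\fm)\leq M^3c(\ft)\leq\sqrt N\,M^6=\sqrt N\,(r+1)^{12}.
\]
The theorem follows from Lemma~\ref{group}.
\end{proof}

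\end{document}
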